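\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[A short proof of disorder chaos]{A short proof of disorder chaos in the Sherrington-Kirkpatrick model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Chatterjee's theorem that the Sherrington-Kirkpatrick model without external field is chaotic under small perturbations of the couplings. The theorem is obtained at full strength, together with the general inequality for Gaussian fields that lies behind it. For Ornstein-Uhlenbeck perturbations, the proof consists of one differentiation and one use of H\"older's inequality. The result for resampled couplings follows, with a better rate, by comparing two Hermite series term by term. A separate convexity argument bounds the second moment of the overlap uniformly in the temperature, zero included, without the Parisi formula. Superconcentration and multiple valleys are deduced as corollaries.
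\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{intro}
In a spin glass the interactions have random signs, and the states of low energy are delicate compromises between them. Fisher and Huse \cite{fh86} and Bray and Moore \cite{bm87} predicted that a slight change in the interactions is enough to replace these states by unrelated ones. For the model of Sherrington and Kirkpatrick \cite{sk75}, this was proved by Chatterjee \cite{c09} in 2009; see also the monograph \cite{c14}. External fields were later treated by Chen \cite{chen13}, and ground states by Chen, Handschy and Lerman \cite{chl18} and Eldan \cite{eldan20}.

The purpose of this article is to prove the chaos theorems of \cite{c09} with much less work. We first state the results, and then explain which ideas are taken from earlier papers.

\subsection{Disorder chaos in the S-K model}
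Let $g=(g_{ij})_{1\le i,j\le N}$ be an array of independent standard Gaussian variables, called the couplings. The S-K Hamiltonian is
\[
H_N(\sigma) := -\frac{1}{\sqrt{2N}}\sum_{i,j} g_{ij}\sigma_i\sigma_j, \qquad \sigma\in\{-1,1\}^N,
\]
and the Gibbs measure at inverse temperature $\beta$ gives $\sigma$ a mass proportional to $e^{-\beta H_N(\sigma)}$. The overlap of two configurations is $R_{\sigma,\tau} := N^{-1}\sum_i\sigma_i\tau_i$.

Let $g'$ be an independent copy of $g$. The \emph{continuous perturbation} up to time $t$ replaces $g$ by $e^{-t}g+\sqrt{1-e^{-2t}}\,g'$. Given all the couplings, draw $\sigma^1$ and $\sigma^2$ independently from the original and the perturbed Gibbs measures, and put
\[
q_k(t) := \ee\bigl(R_{\sigma^1,\sigma^2}^{2k}\bigr).
\]
Here $\ee$ averages over both the couplings and the configurations.

\begin{thm}\label{cont}
Let $0<\beta<\infty$ and $s_\beta := \log(1+8\beta^2)$. For all positive integers $N,k$ and all $t\ge0$,
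\[
q_k(t)\le \Bigl(\frac{5k}{N}\Bigr)^{k\min\{1,\;t/s_\beta\}}.
\]
\end{thm}

Since $s_\beta\le 2\log(1+3\beta)$, this gives
\[
q_k(t)\le (Ck)^kN^{-k\min\{1,\;t/(C\log(1+C\beta))\}}
\]
with $C=5$, which is Theorem 1.4 of \cite{c09}. (At $\beta=0$ the configurations are independent and uniform, and $q_k\le(5k/N)^k$ by \eqref{binom} below.) The underlying inequality for general Gaussian fields, Theorem 3.1 of \cite{c09}, is proved below as Theorem \ref{main}.

The \emph{discrete perturbation} of a fraction $p\in(0,1]$, where $pN^2$ is an integer, picks a uniformly random set of $pN^2$ pairs $(i,j)$ and replaces $g_{ij}$ by $g'_{ij}$ on that set. Up to a small error, it is at least as disruptive as the continuous perturbation up to time $p$.

\begin{thm}\label{disc}
Let $0<\beta<\infty$ and $N\ge2$. If $\sigma^2$ is drawn from the Gibbs measure obtained by discrete perturbation of a fraction $p$, then
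\[
\ee\bigl(R_{\sigma^1,\sigma^2}^2\bigr)\le q_1(p)+\frac{\beta^2}{2pN}.
\]
In particular, $\ee(R_{\sigma^1,\sigma^2}^2)\le C(1+\beta)/(p\log N)$ for an absolute constant $C$.
\end{thm}

The second assertion is Theorem 1.3 of \cite{c09}. For fixed $p$ and $\beta$, the first one improves $1/\log N$ to a negative power of $N$.

\subsection{Chaos at zero temperature}
Theorem \ref{cont} says nothing in the limit $\beta\to\infty$. For $k=1$ a different argument, also short, removes this defect. It is not needed for the two theorems above. At $\beta=\infty$ the Gibbs measure is understood to be uniform on the minimizers of $H_N$.

\begin{thm}\label{unif}
For all $0<\beta\le\infty$, $N\ge1$ and $t\ge0$,
\[
q_1(t)\le \Bigl(\frac{9}{N}\Bigr)^{\min\{1,\;t/4\}}.
\]
\end{thm}

The proofs of ground state chaos in \cite{chl18, eldan20} rest on the Parisi formula. Ours needs only two classical facts about log-concave functions.

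\subsection{Superconcentration and multiple valleys}
Let
\[
F_N(\beta) := \frac1\beta\log\sum_\sigma e^{-\beta H_N(\sigma)},\qquad F_N(\infty) := M_N := \max_\sigma(-H_N(\sigma)).
\]
Inserting Theorem \ref{unif} into the deductions of \cite{c09} gives Theorems 1.5 and 1.1 of that paper in slightly stronger forms. A factor $\log(2+C\beta)$ disappears from the former, and the exponent $1/12$ becomes $1/2$ in the latter.

\begin{cor}\label{super}
For $0<\beta\le\infty$ and $N\ge2$, $\var F_N(\beta)\le 20N/\log N$.
\end{cor}

\begin{cor}\label{valleys}
Let $N\ge2$ and $L:=\log N$. With probability at least $1-CL^{-1/2}$, where $C$ is absolute, there are at least $L^{1/8}$ configurations that each satisfy $-H_N(\sigma)\ge(1-L^{-1/8})M_N$, and whose pairwise squared overlaps are at most $\exp(-L^{1/8})$.
\end{cor}

Far better variance bounds are now available by deeper methods. Using the structure of the Parisi measure, Aronow and Lopatto \cite{al26} obtain $O(N^{7/15})$ for $1<\beta\le\infty$. In that range, their result and formula \eqref{varform} also improve Theorem \ref{unif} for small $t$. The interest of our bounds lies in their proofs.

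\subsection{A note about earlier proofs}
We keep Chatterjee's plan for Theorem \ref{cont}: treat large $t$ first, and reach small $t$ by log-convexity. In \cite{c09} the first step derives an infinite chain of differential inequalities for the moments, which is solved by iterated integration with a remainder estimate. The second step goes through derivatives of all orders and Bernstein's theorem. Chen and Lam \cite{cl19, cl23} replace the first step by an estimate for a coupled free energy, in the manner of Guerra and Toninelli \cite{gt02}. Their estimate covers the case $k=1$.

Here the whole chain is replaced by one monotone quantity, which handles every nonnegative nondecreasing function of the covariance at once. The device of letting an exponential weight decay along an interpolation is Lata\l a's (see \cite[Section 1.4]{tal11}), and Chatterjee already notes the kinship of his lemma with Lata\l a's argument. Log-convexity is read off from the Hermite expansion, as in \cite{eldan20}.

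For discrete perturbations, the proof in \cite{c09} combines superconcentration with a combinatorial variance identity, a monotonicity lemma and Taylor approximation of discrete derivatives. Lemma \ref{compare} takes the place of all of these. The Hermite formulas for the two kinds of noise that it compares are standard; they are applied to other spin glasses by Chen, Kim and Sen \cite{cks24}.

In Theorem \ref{unif}, the idea of conditioning on one configuration and applying Harg\'e's inequality is Eldan's \cite{eldan20}. What we add is the tangent bound \eqref{tangent}, which replaces his appeal to the Parisi formula, and a last step that uses convexity instead of concentration.

\subsection{Unsolved questions}
Our arguments leave two natural questions unanswered.
\begin{enumerate}
\item Does Theorem \ref{cont} hold for all $k$ with $s_\beta$ and $5$ replaced by absolute constants?
\item Can the error term in Theorem \ref{disc} be replaced by one that tends to zero uniformly in $\beta$?
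\end{enumerate}
Section \ref{sketches} describes the ideas, and Section \ref{proofs} contains the proofs. Theorems \ref{cont} and \ref{disc} are proved in Subsections \ref{hermite}--\ref{discproof}, using nothing beyond the basic properties of Hermite polynomials.

\section{Proof sketches}\label{sketches}
\subsection{Chaos under continuous perturbations}
Let $\rho=NR^2/2$ be the covariance of the Hamiltonian. Raise the correlation $u$ between the two sets of couplings from $0$ to $a$. The average of a nonnegative function $\psi(\rho)$ then grows at rate at most $\beta^2\ee\av{\psi(\rho)(\rho+\av{\rho})}$, where brackets denote the Gibbs average. If $\psi$ carries the factor $e^{2\beta^2(a-u)\rho}$, the derivative of this factor changes $\rho+\av\rho$ into $\av\rho-\rho$. What remains is minus the covariance of two increasing functions of $\rho$. So the weighted average is largest at $u=0$, where the configurations are independent and uniform. This settles large $t$. Since $q_k$ is a positive combination of decaying exponentials, H\"older's inequality does the rest.

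\subsection{Chaos under discrete perturbations}
Continuous noise damps a Hermite polynomial according to its degree, and discrete noise according to the number of variables it involves. These agree for multilinear polynomials. The non-multilinear part of the free energy $F$ is controlled by $\sum_{i,j}\ee(\partial^2F/\partial g_{ij}^2)^2$, which stays bounded as $N\to\infty$.

\subsection{Chaos at zero temperature}
Add to the second system a weak ferromagnetic interaction that favors $\pm\sigma^1$. The free energy gains at least a multiple of $Nq_1(t)-1$. By Harg\'e's inequality, when $t$ is large the gain is no more than that from a somewhat stronger interaction favoring a \emph{fixed} configuration. The latter gain is bounded, because each averaged Gibbs weight is a log-concave function of the mean of the couplings, and its value and gradient at zero are determined by symmetry up to a bounded factor.

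\section{General results about Gaussian fields and proofs}\label{proofs}

\subsection{Hermite expansions}\label{hermite}
Let $g,g'$ be independent standard Gaussian vectors in $\rr^n$, and let
\[
g_u := ug+\sqrt{1-u^2}\,g',\qquad 0\le u\le1.
\]
Time $t$ corresponds to $u=e^{-t}$. Let $(h_\alpha)_{\alpha\in\mathbb{Z}_+^n}$ be the orthonormal Hermite basis, and write $|\alpha|:=\sum_l\alpha_l$ and $\hat f(\alpha):=\ee(f(g)h_\alpha(g))$. Every function that we expand is smooth, with bounded derivatives of all positive orders. We use the standard identities
\begin{equation}\label{mehler}
\ee\bigl(f_1(g)f_2(g_u)\bigr)=\sum_\alpha u^{|\alpha|}\hat f_1(\alpha)\hat f_2(\alpha),
\qquad
\widehat{\partial_lf}(\alpha)=\sqrt{\alpha_l+1}\,\hat f(\alpha+\mathbf e_l),
\end{equation}
where $\mathbf e_l$ is the $l$th unit vector and $0^0=1$. The first is in \cite[Section 11.2]{od14}, and the second is integration by parts. Differentiating the first and using the second, we get
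\begin{equation}\label{deriv}
\frac{d}{du}\ee\bigl(f_1(g)f_2(g_u)\bigr)=\ee\bigl(\nabla f_1(g)\cdot\nabla f_2(g_u)\bigr).
\end{equation}

\subsection{Chaos in Gaussian fields}
Any centered Gaussian field on a finite set $S$ can be realized as $(v_i\cdot g)_{i\in S}$ with $v_i\in\rr^n$. Its covariance is $\rho_{ij}:=v_i\cdot v_j$. For $0\le\beta<\infty$, define
\[
p_i(x):=\frac{e^{\beta v_i\cdot x}}{\sum_je^{\beta v_j\cdot x}},\qquad
\nu_i:=\ee p_i(g),\qquad
\av{\phi(\rho)}_u:=\sum_{i,j}\phi(\rho_{ij})p_i(g)p_j(g_u).
\]

\begin{thm}\label{main}
Suppose that all $\rho_{ij}$ are nonnegative. Let $\phi(x)=\sum_{k\ge0}c_kx^k$ converge on $[0,\infty)$, with every $c_k\ge0$. Then $\Phi(t):=\ee\av{\phi(\rho)}_{e^{-t}}$ is nonincreasing, and whenever $0\le t\le s$ and $s>0$,
\[
\Phi(t)\le\Phi(0)^{1-t/s}\biggl(\sum_{i,j}\phi(\rho_{ij})e^{2\beta^2e^{-s}\rho_{ij}}\nu_i\nu_j\biggr)^{t/s}.
\]
\end{thm}

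We begin with the case $t=s$, for which monotonicity of $\phi$ is enough.

\begin{lmm}\label{decouple}
Suppose that all $\rho_{ij}$ are nonnegative. For any nondecreasing $\phi:[0,\infty)\to[0,\infty)$ and any $a\in[0,1]$,
\[
\ee\av{\phi(\rho)}_a\le\sum_{i,j}\phi(\rho_{ij})e^{2\beta^2a\rho_{ij}}\nu_i\nu_j.
\]
\end{lmm}

\begin{proof}
For $0\le u\le a$, let
\[
\psi_u(x):=\phi(x)e^{2\beta^2(a-u)x},\qquad W(u):=\ee\av{\psi_u(\rho)}_u.
\]
The claim is that $W(a)\le W(0)$. We have $\nabla p_i=\beta p_i(v_i-m)$, where $m:=\sum_jp_jv_j$. Since $v_i\cdot m\ge0$ everywhere and $m(g)\cdot m(g_u)=\av\rho_u$,
\[
(v_i-m(g))\cdot(v_j-m(g_u))\le\rho_{ij}+\av\rho_u.
\]
Therefore, by \eqref{deriv} and the fact that $\psi_u$ is nonnegative and nondecreasing,
\begin{align*}
W'(u)&\le\beta^2\,\ee\bigl\langle\psi_u(\rho)(\rho+\av\rho_u)\bigr\rangle_u-2\beta^2\,\ee\bigl\langle\psi_u(\rho)\rho\bigr\rangle_u\\
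&=-\beta^2\,\ee\bigl\langle\bigl(\psi_u(\rho)-\psi_u(\av\rho_u)\bigr)\bigl(\rho-\av\rho_u\bigr)\bigr\rangle_u\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{mehler}, $\Phi(t)=\sum_\alpha w_\alpha e^{-t|\alpha|}$, where
\[
w_\alpha:=\sum_{i,j}\phi(\rho_{ij})\hat p_i(\alpha)\hat p_j(\alpha)=\sum_kc_k\Bigl|\sum_i\hat p_i(\alpha)v_i^{\otimes k}\Bigr|^2\ge0.
\]
So $\Phi$ is nonincreasing, and H\"older's inequality gives
\begin{equation}\label{holder}
\Phi(t)\le\Phi(0)^{1-t/s}\Phi(s)^{t/s}.
\end{equation}
Now bound $\Phi(s)$ by Lemma \ref{decouple} with $a=e^{-s}$.
\end{proof}

\subsection{Proof of Theorem \ref{cont}}\label{contproof}
Take $S=\{-1,1\}^N$ and $v_\sigma=(\sigma_i\sigma_j/\sqrt{2N})_{i,j}$, so that $\rho_{\sigma\tau}=NR_{\sigma,\tau}^2/2$. The sign change $g_{ij}\mapsto\sigma_i\sigma_jg_{ij}$ preserves the law of $g$ and turns $p_{(1,\dots,1)}$ into $p_\sigma$. Hence $\nu_\sigma=2^{-N}$.

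If $z$ is a standard Gaussian variable, then for every $\sigma$,
\[
2^{-N}\sum_\tau e^{NR_{\sigma,\tau}^2/4}=\ee\cosh^N\bigl(z/\sqrt{2N}\bigr)\le\ee e^{z^2/4}=\sqrt2.
\]
Since $x^k\le(8k/e)^ke^{x/8}$ for $x\ge0$, and $8\sqrt2/e<5$, it follows that
\begin{equation}\label{binom}
2^{-N}\sum_\tau R_{\sigma,\tau}^{2k}\,e^{NR_{\sigma,\tau}^2/8}\le\Bigl(\frac{5k}{N}\Bigr)^k.
\end{equation}
Apply Theorem \ref{main} with $\phi(x)=(2x/N)^k$ and $s=\max\{t,s_\beta\}$. Then $\Phi=q_k\le1$ and $\beta^2e^{-s}\le1/8$, so \eqref{binom} gives $q_k(t)\le(5k/N)^{kt/s}$. \qed

\subsection{Chaos under discrete perturbation}
Let $p\in(0,1]$ be such that $pn$ is an integer. Let $A$ be a uniformly random subset of $\{1,\dots,n\}$ of size $pn$, independent of $g$ and $g'$. Let $g^A$ agree with $g'$ on $A$ and with $g$ elsewhere.

\begin{lmm}\label{compare}
If $f$ is smooth with bounded derivatives of all positive orders, then
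\[
\ee\bigl(\nabla f(g)\cdot\nabla f(g^A)\bigr)\le\ee\bigl(\nabla f(g)\cdot\nabla f(g_{e^{-p}})\bigr)+\frac1p\sum_l\ee\bigl((\partial_l^2f(g))^2\bigr).
\]
\end{lmm}

\begin{proof}
Let $d=d(\alpha)$ be the size of the support of $\alpha$. Given $A$, the expectation of $h_\alpha(g)h_{\alpha'}(g^A)$ is $1$ if $\alpha=\alpha'$ and $A$ misses the support of $\alpha$, and is $0$ otherwise. The chance that $A$ misses the support is at most $(1-p)^d$. Expand each $\partial_lf$ by \eqref{mehler}. Since $d(\alpha-\mathbf e_l)\ge d(\alpha)-1$, we get
\[
\ee\bigl(\nabla f(g)\cdot\nabla f(g^A)\bigr)\le\sum_{\alpha\ne0}|\alpha|(1-p)^{d(\alpha)-1}\hat f(\alpha)^2.
\]
For every $\alpha\neq0$,
\[
|\alpha|(1-p)^{d-1}\le|\alpha|e^{-p(|\alpha|-1)}+\frac1p\sum_l\alpha_l(\alpha_l-1).
\]
Indeed, if all $\alpha_l\le1$, then $d=|\alpha|$ and the first term suffices. Otherwise the second term suffices, because $|\alpha|\le d\max_l\alpha_l\le d\sum_l\alpha_l(\alpha_l-1)$ and $d(1-p)^{d-1}\le\sum_{j\ge0}(1-p)^j=1/p$. Multiply by $\hat f(\alpha)^2$, sum over $\alpha$, and use \eqref{mehler} again.
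\end{proof}

\subsection{Proof of Theorem \ref{disc}}\label{discproof}
With $v_\sigma$ as in Subsection \ref{contproof}, let
\begin{equation}\label{free}
F(x):=\frac1\beta\log\sum_\sigma e^{\beta v_\sigma\cdot x},\qquad\text{so that}\qquad\nabla F=\sum_\sigma p_\sigma v_\sigma.
\end{equation}
Thus $\nabla F(x)\cdot\nabla F(y)$ is the average of $NR^2/2$ under the Gibbs measures with couplings $x$ and $y$. Each of the $N^2$ derivatives $\partial^2F/\partial x_{ij}^2$ is $\beta/(2N)$ times the Gibbs variance of $\sigma_i\sigma_j$, so their squares sum to at most $\beta^2/4$. The first assertion is now Lemma \ref{compare} for $f=F$, divided by $N/2$.

For the second, Theorem \ref{cont} and the bounds $e^{-x}\le1/x$ and $s_\beta\le6\beta$ give
\[
q_1(p)\le5N^{-p/(1+s_\beta)}\le\frac{5(1+6\beta)}{p\log N}.
\]
As $R^2\le1$, the error term may be replaced by $\min\{1,\beta^2/(2pN)\}$, which is at most $\beta/\sqrt{pN}\le\beta/(p\log N)$. \qed

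\subsection{Proof of Theorem \ref{unif}}
We use the following two results.
\begin{itemize}
\item (Pr\'ekopa \cite{prekopa73}.) If $f$ is bounded and log-concave on $\rr^n$, then $y\mapsto\ee f(g+y)$ is log-concave.
\item (Harg\'e \cite[Theorem 1.1]{harge04}.) If $X$ has a log-concave density with respect to the law of $g$, then $\ee\Psi(X-\ee X)\le\ee\Psi(g)$ for every convex Lipschitz function $\Psi$.
\end{itemize}
We may assume that $N\ge2$. We may also assume that $\beta<\infty$, since the case $\beta=\infty$ follows by bounded convergence. By \eqref{holder} with $s=\max\{t,4\}$, it is enough to show that $q_1(t)\le9/N$ for $t\ge4$.

The diagonal couplings do not affect the Gibbs measure, and we discard them in this subsection. So now
\[
v_\sigma=(\sigma_i\sigma_j/\sqrt{2N})_{i\ne j},\qquad v_\sigma\cdot v_\tau=\tfrac12(NR_{\sigma,\tau}^2-1).
\]
The function $F$ of \eqref{free} is convex and Lipschitz, and $p_\sigma(x)=e^{\beta(v_\sigma\cdot x-F(x))}$ is log-concave.

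By permutation symmetry, all coordinates of $\ee(g\,p_{(1,\dots,1)}(g))$ are equal. The sign changes of Subsection \ref{contproof} then show that there is a number $b$ with
\begin{equation}\label{bary}
\ee\nabla p_\sigma(g)=\ee(g\,p_\sigma(g))=2^{-N}b\,v_\sigma\quad\text{for all }\sigma.
\end{equation}
Taking the inner product with $v_\sigma$ and summing, we find that $b(N-1)/2$ is the expected Gibbs average of $v_\sigma\cdot g$. This is at least the expected uniform average, which is $0$. It is at most $\ee\max_\sigma v_\sigma\cdot g\le\sqrt{N(N-1)\log2}$. Hence $0\le b\le\sqrt{8\log 2}<5/2$.

The concave function $y\mapsto\log\ee p_\tau(g+y)$ lies below its tangent plane at the origin. By \eqref{bary}, this says that
\begin{equation}\label{tangent}
\ee p_\tau(g+y)\le2^{-N}e^{b\,v_\tau\cdot y}.
\end{equation}
Fix $\sigma$ and take $y=v_\sigma/10$. The right side of \eqref{tangent} is then at most $2^{-N}\exp(NR_{\sigma,\tau}^2/8)$. By the convexity of $F$ and \eqref{binom} with $k=1$,
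\begin{equation}\label{gain}
\begin{split}
\ee F(g+y)-\ee F(g)&\le\ee\bigl(y\cdot\nabla F(g+y)\bigr)\\
&=\frac1{20}\Bigl(\sum_\tau NR_{\sigma,\tau}^2\,\ee p_\tau(g+y)-1\Bigr)\le\frac15.
\end{split}
\end{equation}

Now let $u=e^{-t}\le 1/50$ and $\lambda:=1/10-ub\ge1/20$. Given $\sigma^1=\sigma$, the vector $g$ has density $2^Np_\sigma$ with respect to its unconditional law and has mean $bv_\sigma$, while $g'$ is still an independent standard Gaussian vector. Apply Harg\'e's inequality to $\Psi(x)=\ee F(ux+\sqrt{1-u^2}\,g'+v_\sigma/10)$. Together with \eqref{gain}, it gives
\[
\ee\bigl(F(g_u+\lambda v_\sigma)\mid\sigma^1=\sigma\bigr)\le\ee F(g+v_\sigma/10)\le\ee F(g)+\frac15.
\]
Average over $\sigma$. Since $g_u$ has the same law as $g$, and $F$ is convex,
\[
\frac\lambda2\bigl(Nq_1(t)-1\bigr)=\lambda\,\ee\bigl(v_{\sigma^1}\cdot\nabla F(g_u)\bigr)\le\ee F(g_u+\lambda v_{\sigma^1})-\ee F(g_u)\le\frac15.
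\]
Therefore $Nq_1(t)\le9$. \qed

\subsection{Proofs of Corollaries \ref{super} and \ref{valleys}}
Both deductions follow \cite{c09}, and are included for completeness. We restore the diagonal couplings. For finite $\beta$, integrating \eqref{deriv} over $[0,1]$ with $f_1=f_2=F$ gives
\begin{equation}\label{varform}
\var F_N(\beta)=\frac N2\int_0^\infty e^{-t}q_1(t)\,dt.
\end{equation}
By Theorem \ref{unif}, $q_1(t)\le9(N^{-1}+N^{-t/4})$. So the variance is at most $9/2+18N/\log N\le20N/\log N$. The bound passes to $\beta=\infty$ because $|F_N(\beta)-M_N|\le N(\log2)/\beta$. This proves Corollary \ref{super}.

For Corollary \ref{valleys}, let $\mu:=\ee M_N$. Choosing the spins one at a time so that $\sigma_j\sum_{i<j}(g_{ij}+g_{ji})\sigma_i\ge0$ shows that $\mu\ge cN$ for an absolute constant $c>0$. Put
\[
r=\lceil L^{1/8}\rceil,\qquad\delta=L^{-1/8},\qquad\epsilon=\exp(-L^{1/8}),\qquad t=L^{-3/4}<2.
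\]
Let $g^{(1)},\dots,g^{(r)}$ be continuous perturbations of $g$ up to time $t$, independent given $g$. Let $\tau^l$ be a uniformly chosen ground state for $g^{(l)}$, the choices being made independently. The array $g-e^{-t}g^{(l)}$ is centered and independent of $(g^{(l)},\tau^l)$. Hence the nonnegative variable $M_N+H_N(\tau^l)$ has mean $(1-e^{-t})\mu\le t\mu$. For $k\ne l$, the arrays $g^{(k)}$ and $g^{(l)}$ have correlation $e^{-2t}$, so $\ee R_{\tau^k,\tau^l}^2\le9N^{-t/2}$ by Theorem \ref{unif}.

By the inequalities of Chebyshev and Markov, the conditions
\[
M_N\ge\mu/2,\qquad M_N+H_N(\tau^l)\le\delta\mu/2,\qquad R_{\tau^k,\tau^l}^2\le\epsilon
\]
hold for all $l$ and all $k\ne l$, except with probability at most
\[
\frac{4\var M_N}{\mu^2}+\frac{2rt}{\delta}+\frac{9r^2N^{-t/2}}{\epsilon}\le CL^{-1/2}.
\]
When they hold, $\tau^1,\dots,\tau^r$ are distinct and have the required properties. \qed

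\end{document}
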